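# Curvature and minimal size of the quantum bounce in open FRW massive cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the open Friedmann-Robertson-Walker (FRW) universe of nonlinear massive gravity filled with a perfect fluid $p=\omega\rho$. Vakili and Khosravi obtained a quantum bounce in this model from one approximate wave packet with $\omega=-1/3$. Here the untruncated Wheeler-DeWitt equation is treated for $-1<\omega<1$, a one-parameter family of factor orderings, and general packets of positive fluid energy. Almost every Bohmian history contracts from infinite size, reaches a positive minimum and expands again. However, histories of bounded curvature exist if and only if the pressure is negative. For $\omega\geq0$, which includes dust and radiation, they are geodesically complete, but in every such packet the Ricci scalar oscillates with peaks that grow essentially like the volume. For $-1/2<\omega<0$ we give a necessary and sufficient condition on the packet for bounded curvature. For packets of large and sharply defined energy we then derive the distribution of the minimal size with an error bound, and find its optimal upper bound. In this regime the graviton mass increases the minimal size. The decrease reported earlier is recovered in the limit of very improbable histories.

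## 1 Introduction

General relativity predicts that an expanding universe with ordinary matter begins in a singularity, and a quantum theory of gravity is expected to remove it. The theory may also need modification at very long distances, and one of the oldest proposals is a graviton mass [1]. Generic nonlinear mass terms contain a ghost [2], which the construction of de Rham, Gabadadze and Tolley avoids [3]. That theory has no nontrivial homogeneous and isotropic flat or closed solutions [4], but it has open ones, in which the mass term acts as a cosmological constant [5].

Vakili and Khosravi [6] quantized the open model with a Schutz fluid [7] as the clock. They truncated the Wheeler-DeWitt equation at small scale factor and built one packet for $\omega=-1/3$. They found that its mean scale factor and its Bohmian trajectory bounce, and argued that the graviton mass lowers the bouncing point. A similar study of bigravity appears in [8].

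More is known in Einstein gravity. Particular packets give nonsingular Bohmian universes with a classical limit [9], and a reflecting boundary condition keeps Bohmian trajectories from crossing zero size [10]. For flat dust models with a cosmological constant, Maeda [11] found exact bouncing states whose mean volume becomes classical. Gielen and Magueijo [12] related the scale of the bounce to the uncertainty of the clock. Sahota [13] gave numerical evidence, in flat single-fluid models, that the factor ordering hardly matters for sharply peaked packets. To our knowledge, it has not been determined which states give a spacetime of bounded curvature, nor how the minimal size is distributed for a packet of general shape.

Our aim is to answer these two questions in the massive model. We find that avoiding zero size does not make the geometry regular. A packet of positive energy always keeps a contracting tail, by the Paley-Wiener argument that Khalfin [14] applied to unstable states (see [15] for a different cosmological use). We compute the effect of this tail on the curvature and show that it can be harmless exactly when $\omega<0$ (Theorem 2). The minimal size of a sharply peaked packet is governed by a time-energy concentration problem (Theorems 1 and 3).

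Section 2 sets up the model and section 3 collects the classical quantities. Section 4 constructs the wave packets and the distribution of the scale factor. Section 5 deals with the Bohmian histories, and section 6 contains the conclusions.

## 2 Preliminary set-up

The metric is $ds^2=-N^2dt^2+a^2d\Sigma^2$, where $d\Sigma^2$ is the unit hyperbolic metric. After the Stückelberg field is eliminated, the Hamiltonian constraint is [6]

$$
-\frac{\Pi^2}{12a}+3a+\Lambda a^3+\frac{P_T}{a^{3\omega}}=0,\qquad \Pi=P_a+C_\pm m^2a^3,\qquad \Lambda=c_\pm m^2 . \tag{1}
$$

Here $m$ is the graviton mass, $C_\pm$ and $c_\pm$ depend on the couplings, and $P_T=\rho a^{3+3\omega}$ is the conserved fluid energy. We take (1) as the definition of the model, with $\Lambda>0$ and $-1<\omega<1$. The clock $T$ and the cosmic time $\tau$ are related by $d\tau=a^{3\omega}dT$. An overdot means $d/d\tau$.

We multiply (1) by $a^{3\omega}$ and order the kinetic term as $\frac1{12}a^l\hat\Pi a^j\hat\Pi a^l$, with $2l+j=3\omega-1$. Since $\hat\Pi=e^{-i\chi}(-i\partial_a)e^{i\chi}$ with $\chi=C_\pm m^2a^4/4$, the constant $C_\pm$ can be absorbed in a phase. This is the canonical transformation noted in [6]. Define

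$$
x=\frac{4\,a^{3(1-\omega)/2}}{\sqrt3\,(1-\omega)},\qquad W=3a^{1+3\omega}+\Lambda a^{3+3\omega}=c_1x^{s_1}+c_2x^{s_2}, \tag{2}
$$

where $-2/3<s_1<s_2$ and $s_2=2(1+\omega)/(1-\omega)>0$. Multiplying the wave function by $(da/dx)^{1/2}e^{i\chi}$ and taking the complex conjugate, we obtain

$$
i\partial_T\Psi=-\Psi''+\frac{\nu^2-\frac14}{x^2}\Psi-W\Psi,\qquad \nu=\frac{|1-j|}{3(1-\omega)}, \tag{3}
$$

with measure $dx$ and $'=\partial_x$. The inverse-square form follows from scaling, and $\nu$ from the ratio $a^{1-j}$ of the two zero modes of the kinetic term. The ordering $\hat\Pi a^{-1}\hat\Pi$ corresponds to $j=-1$, and the Laplace-Beltrami ordering to $\nu=1/2$. We allow any $\nu\geq0$.

The Bohmian guidance equation and the Hubble rate are

$$
\frac{dx}{dT}=2\,\mathrm{Im}\frac{\Psi'}{\Psi},\qquad H=\frac{\dot a}{a}=\frac{a^{-3(1+\omega)/2}}{\sqrt{12}}\frac{dx}{dT}. \tag{4}
$$

The Ricci scalar is $R=6(\dot H+2H^2-a^{-2})$. If $H$, $\dot H$ and $1/a$ are bounded, so is the whole Riemann tensor in the comoving frame. Below, $C$ and $c$ denote positive constants, and $f\asymp g$ means $cg\leq f\leq Cg$.

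## 3 Cosmological dynamics: classical description

For $P_T=E$ the classical motion is $dx/dT=\pm2k_E$. We define

$$
k_E=\sqrt{E+W},\qquad S_E=\int_0^xk_E\,dy,\qquad
\theta_E=\int_0^x\frac{dy}{2k_E}=\int_0^a\frac{\sqrt3\,y^{(1-3\omega)/2}\,dy}{\sqrt{E+3y^{1+3\omega}+\Lambda y^{3+3\omega}}}. \tag{5}
$$

Thus $\theta_E$ is the clock time between the singularity and the size $a$. It decreases strictly with $\Lambda$.

Fix a reference energy $E_0>0$, and let $k,S,\theta$ denote these functions at $E=E_0$. The classical Hubble rate $H_c=ka^{-3(1+\omega)/2}/\sqrt3$ tends to $h=\sqrt{\Lambda/3}$. For large $a$,

$$
k^2\asymp a^{3+3\omega},\qquad xk\asymp a^3,\qquad x/k^3\asymp a^{-3-6\omega}, \tag{6}
$$

$$
\theta\asymp a^{-3\omega}\ \ (\omega<0),\qquad \theta=h^{-1}\ln a+O(1)\ \ (\omega=0),\qquad \theta\to\theta_\infty<\infty\ \ (\omega>0). \tag{7}
$$

We shall also use the identity

$$
S_E=S+(E-E_0)\theta+\sigma,\qquad \sigma(x,E)=-(E-E_0)^2\int_0^x\frac{dy}{2k(k_E+k)^2}. \tag{8}
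$$

By (6), the integral converges at infinity exactly when $\omega>-1/2$. We then write $\sigma_\infty(E)$ for the limit of $\sigma$.

## 4 Cosmological dynamics: quantum description

### 4.1 The stationary states

We begin at large $x$, with the Liouville-Green method [16]. The function $w_E=k_E^{-1/2}e^{iS_E}z$ solves the stationary form of (3) if

$$
z(x)=1+\int_x^\infty\frac{e^{2i\int_x^yk_E}-1}{2i}\,U(y)z(y)\,dy,\qquad
U=\frac{1}{k_E}\left[\frac{\nu^2-\frac14}{x^2}-k_E^{1/2}\big(k_E^{-1/2}\big)''\right]. \tag{9}
$$

To control derivatives we solve (9) in a complex domain. Put $\gamma=1/(2+s_2)$. Let $E$ lie within unit distance of $[0,\infty)$, and let $|x|>x_0$ and $-\gamma^2<\arg x<\gamma$. We integrate along the ray $y=x+te^{i\gamma}$, which stays in this domain.

For large $x_0$ we have $|k_E|^2\geq c|W|$ and $-\gamma<\arg k_E<1$, uniformly in $E$. Hence $\mathrm{Im}(k_Ee^{i\gamma})>0$, and the fraction under the integral has modulus at most one. Also $|U|\leq C/|x^2k_E|$, so $\int|U||dy|=O(|a|^{-3})$. Iteration gives a holomorphic solution $z=1+O(|a|^{-3})$. For real $E$, the condition $z\to1$ on the real axis determines $w_E$ uniquely.

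We write $d=\mathcal O(\varepsilon(x))$ if, for all $n_1,n_2$, there are $C,L$ such that

$$
|(x\partial_x)^{n_1}\partial_E^{n_2}d(x,E)|\leq C\varepsilon(x)(1+E)^L
$$

for large real $x$ and $E\geq-1/2$. Cauchy's estimates give $z-1=\mathcal O(a^{-3})$. With $\mu=k^{-2}+a^{-3}$, it follows that

$$
b:=\Big(\frac{k}{k_E}\Big)^{1/2}z=1+\mathcal O(\mu),\qquad
r:=\frac{w_E'}{ikw_E}-1=\frac{k_E-k}{k}+\frac1{ik}\Big(\frac{z'}{z}-\frac{k_E'}{2k_E}\Big)=\mathcal O(\mu). \tag{10}
$$

At the origin we choose the regular solution, which behaves as $x^{1/2+\nu}$ and so vanishes at $a=0$. Since $W$ is integrable there, it exists and is entire in $E$. The Wronskian of two regular solutions vanishes at $x=0$. For $E\geq0$ we take the positive multiple of the regular solution that has the form

$$
u_E=\pi^{-1/2}\,\mathrm{Re}\big(e^{i\delta(E)}w_E\big). \tag{11}
$$

The real phase $\delta$ is fixed by a nonvanishing Wronskian, so it is smooth for $E>0$.

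Next we estimate $u_E$ for large $E$. On $(0,1]$ it is proportional to the solution of

$$
\phi=\phi_0+\int_0^x\mathcal G(x,y)W(y)\phi(y)\,dy,\qquad \phi_0=\Big(\frac{\pi\sqrt E\,x}{2}\Big)^{1/2}J_\nu(\sqrt E\,x),
$$

$$
\mathcal G(x,y)=\frac\pi2\sqrt{xy}\,\big[J_\nu(\sqrt Ex)Y_\nu(\sqrt Ey)-Y_\nu(\sqrt Ex)J_\nu(\sqrt Ey)\big].
$$

Let $n(x)=\min(\sqrt Ex,1)^{\nu+1/2}$. For $y\leq x$ the Bessel asymptotics give $|\mathcal G|\leq CE^{-1/2}n(x)/n(y)$, and also $|\partial_x\mathcal G|\leq C/n(y)$ when $\sqrt Ex\geq1$. Gronwall's inequality yields $|\phi|\leq Cn$. Therefore, with $\vartheta=\pi(2\nu+1)/4$,

$$
\phi-iE^{-1/2}\phi'=e^{i(\sqrt Ex-\vartheta)}+O\big(1/(\sqrt Ex)\big),\qquad E^{-1/2}\leq x\leq1 .
$$

On this interval $S_E-\sqrt Ex$ and $k_E/\sqrt E-1$ obey the same error bound.

On $[1,\infty)$ we use (9) along the real axis, where $\int_1^\infty|U|\leq CE^{-1/2}$. Hence $z-1$, $z'/k_E$ and $k_E'/k_E^2$ are all $O(E^{-1/2})$. Matching at $x=1$ gives $\phi=\mathrm{Re}(Kw_E)$ with $K=E^{1/4}[e^{-i\vartheta}+O(E^{-1/2})]$. So, for large $E$, the function $u_E$ is uniformly bounded, and

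$$
\sqrt\pi\big(k_E^{1/2}u_E-ik_E^{-1/2}u_E'\big)=e^{i(S_E-\vartheta)}+O\left(\frac1{\sqrt E\min(x,1)}\right),\qquad x\geq E^{-1/2}. \tag{12}
$$

### 4.2 The wave packets

By a *packet* we mean a solution

$$
\Psi(x,T)=\int_0^\infty A(E)u_E(x)e^{-iET}dE,\qquad \int_0^\infty|A|^2dE=1, \tag{13}
$$

for which all moments of $|A|^2$ are finite. As in [6], the range $E\geq0$ expresses positivity of the fluid density. No smoothness of $A$ is assumed. By (12) and the stationary equation, $\Psi$ is smooth for $x>0$.

Let $F(T,x)=\int_0^x|\Psi|^2dy$ and $J=2\,\mathrm{Im}(\bar\Psi\Psi')$. There is no flux at the origin, so $\partial_TF=-J$. The Riemann-Lebesgue lemma in $L^2(0,x)$ gives $F\to0$ as $|T|\to\infty$ at fixed $x$. Hence

$$
F(T,x)=\int_T^\infty J(T',x)\,dT'. \tag{14}
$$

To separate the expanding and contracting waves, put $b_+=b$ and $b_-=\bar b$, and define

$$
G_\pm(x,s)=\frac1{\sqrt{2\pi}}\int_0^\infty A\,e^{\pm i(\delta+\sigma)}\,b_\pm\,e^{-i(E-E_0)s}\,dE. \tag{15}
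$$

Let $r_+$ and $r_-$ be the same integrals with the extra factors $r$ and $\bar r$, respectively. Let $g^x_\pm(s)$ be (15) with $b_\pm$ replaced by 1. With $\zeta=e^{-2iS}$, equations (8), (10) and (11) give exactly

$$
\Psi=\frac{e^{i(S-E_0T)}}{\sqrt{2k}}\big(G_++\zeta G_-\big),\qquad
Z:=\frac{\Psi'}{ik\Psi}=1+\frac{r_+-\zeta(2G_-+r_-)}{G_++\zeta G_-}. \tag{16}
$$

Here quantities with the index $\pm$ are evaluated at $s=T\mp\theta$.

By Plancherel's theorem and (10), $r_\pm$ and $G_\pm-g_\pm^x$ have $L^2(ds)$ norms $O(\mu)$. The current equals $|G_+|^2-|G_-|^2$ plus terms containing $r_\pm$. Thus (14) gives, uniformly in $T$,

$$
F(T,x)=\int_{T-\theta}^\infty|g_+^x|^2ds-\int_{T+\theta}^\infty|g_-^x|^2ds+O(\mu). \tag{17}
$$

In particular the norm $\mathcal N(T)=F(T,\infty)$ is at most one.

For $\omega>-1/2$, the functions $g^x_\pm$ converge in $L^2$ to the profiles

$$
g_\pm(s)=\frac1{\sqrt{2\pi}}\int_0^\infty A\,e^{\pm i(\delta+\sigma_\infty)}e^{-i(E-E_0)s}\,dE. \tag{18}
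$$

These are smooth and tend to zero at infinity. They are nonzero $L^2$ functions whose Fourier transforms vanish on a half-line, so the Paley-Wiener theorem [17] gives

$$
\int_{-\infty}^\infty\frac{\big|\ln|g_\pm(s)|\big|}{1+s^2}\,ds<\infty. \tag{19}
$$

In particular, they vanish only on a null set.

For $\omega\leq0$ we have $\theta\to\infty$ and $\partial_E\sigma=o(\theta)$, locally uniformly in $E>0$. If $A\in C_c^\infty(0,\infty)$, it follows that $\|s\,g^x_\pm\|_2=o(\theta)$, so the weight of $g^x_\pm$ outside $|s|<\theta/2$ tends to zero. This last property extends to every $A$ by density. Hence $\mathcal N\equiv1$ by (17).

For $\omega>0$, equation (17) gives instead

$$
\mathcal N(T)=\int_{T-\theta_\infty}^\infty|g_+|^2ds-\int_{T+\theta_\infty}^\infty|g_-|^2ds. \tag{20}
$$

This tends to zero as $|T|\to\infty$. Like the classical universe, the packet arrives from infinite size and returns there at finite readings of the clock. The map $g_-\mapsto g_+$ preserves the norm. A reflecting condition at infinite volume would define a different, recollapsing theory [18], and we impose none.

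### 4.3 The distribution of the scale factor

In this subsection $A$ is supported in $|E-E_0|\leq\Delta\leq E_0/2$. Define

$$
g(s)=\frac1{\sqrt{2\pi}}\int Ae^{-iEs}dE,\qquad F_0(T,x)=\int_{T-\theta}^{T+\theta}|g|^2ds,\qquad
\epsilon(x)=\sqrt{\frac{1+\Delta}{E_0}}+\frac{\Delta^2\theta(x)}{E_0}. \tag{21}
$$

We shall show that $F=F_0+O(\epsilon)$. Both functions lie in $[0,1]$, so we may assume that $(1+\Delta)/E_0$ is small.

Put $\beta_\pm=\sqrt\pi(k^{1/2}u_E\mp ik^{-1/2}u_E')$ and $\Phi_\pm=(2\pi)^{-1/2}\int A\beta_\pm e^{-iET}dE$. Then $J=|\Phi_+|^2-|\Phi_-|^2$ exactly. On the support of $A$ we have $k/k_E=1+O(\Delta/E_0)$, and (8) gives $|\sigma|\leq\Delta^2\theta/E_0$. For $x\geq x_1=(1+\Delta)^{-1/2}$, equation (12) therefore yields

$$
\beta_\pm=e^{\pm i(S-\vartheta)}e^{\pm i(E-E_0)\theta}+O(\epsilon).
$$

By Plancherel's theorem, $|\Phi_\pm|$ differs from $|g(T\mp\theta)|$ by $O(\epsilon)$ in $L^2(dT)$. Inserting this in (14) gives the claim for $x\geq x_1$.

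For $x<x_1$, both $F$ and $F_0$ are bounded by their values at $x_1$. Now $|g|^2\leq\Delta/\pi$ and $\theta(x_1)\leq x_1/(2\sqrt{E_0})$. So $F_0(T,x_1)$ and $\epsilon(x_1)$, and hence $F(T,x_1)$, are $O(\sqrt{(1+\Delta)/E_0})$. We have proved the following result, which does not depend on the Bohmian interpretation.

**Theorem 1.** *For every packet supported in $|E-E_0|\leq\Delta\leq E_0/2$, and all $T$ and $x$,*

$$
\left|F(T,x)-\int_{T-\theta(x)}^{T+\theta(x)}|g(s)|^2ds\right|\leq C\epsilon(x), \tag{22}
$$

*where $C$ depends only on $\omega$, $\nu$ and $\Lambda$.*

The ordering enters only through the error term. This proves, for the present model, a quantitative form of the insensitivity observed in [13].

## 5 Bohmian trajectories

### 5.1 Existence of the bounce

We return to an arbitrary packet. Equation (4) reads $dx/dT=-\partial_TF/\partial_xF$, so the histories are the components of the level sets $F=q$. This is the known quantile description of one-dimensional Bohmian motion [19]. "Almost every" will refer to the measure $dq=|\Psi|^2dx$.

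By Sard's theorem, almost every $q$ is a regular value of both $F$ and $\mathcal N$. The gradient of $F$ vanishes exactly where $\Psi=0$, so such a level set avoids the nodes. Since $F$ increases with $x$, the level set is a smooth graph $x_q(T)$ over the set $\{\mathcal N>q\}$.

For $\omega\leq0$ this set is the whole line. We have $x_q\to\infty$ at both ends, because $F\to0$ at fixed $x$.

For $\omega>0$ the set is a finite union of bounded intervals, each carrying one history. Suppose that $x_q$ stayed below some $X$ along a sequence tending to an endpoint $T_*$. Then $F(T_*,x)=q$ for all $x\geq X$, which contradicts regularity.

So almost every history comes from infinite size and returns to it. The smallest scale factor $a_b(q)$ on the level set is therefore positive. Moreover,

$$
a_b(q)<a\iff q<\mathcal P(a):=\max_TF(T,x(a)). \tag{23}
$$

Thus $\mathcal P(a)$ is the measure of the labels that fall below the size $a$. For $\omega\leq0$ it is the distribution function of the minimal size. In that case $\langle a\rangle(T)=\int_0^1a_q(T)\,dq$ has a positive lower bound and, by Fatou's lemma, diverges at both ends. This extends the mean-value bounce of [6] to every packet.

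### 5.2 The curvature along a history

It suffices to study the future end. The replacement $A\to\bar A$ reverses $T$ and sends $g_\pm(s)$ to $\overline{g_\mp(-s)}$.

We first assume $\omega>-1/2$ and find the limiting values of the profiles. If $\omega\leq0$, then (17) gives $q=\int_{T-\theta}^\infty|g_+|^2ds+o(1)$. By (19) this integral decreases strictly with its lower limit, so $T-\theta$ converges to a number $s_q$. By Sard's theorem $g_+(s_q)\neq0$ for almost every $q$, while $g_-(T+\theta)\to0$.

If $\omega>0$, then at the future endpoint $d\mathcal N/dT=|g_-|^2-|g_+|^2<0$. For almost every $q$ we also have $g_-\neq0$ there, because the smooth function $\mathcal N$ maps null sets to null sets. In both cases the ratio

$$
\varrho=\zeta\,\frac{g_-(T+\theta)}{g_+(T-\theta)} \tag{24}
$$

has a limiting modulus $\varrho_*<1$. It is zero for $\omega\leq0$ and positive for $\omega>0$.

The contracting wave can be very small, so we need error bounds relative to its size. Fix $p\geq0$, let $2\kappa=\min(2,3+6\omega)$, and put

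$$
M(s)=\sup_{s'}\frac{|g_-(s')|}{(1+|s-s'|)^p},\qquad \tilde M=a^\kappa M+a^{-3}.
$$

Let $g_\pm[d]$ denote (18) with an extra factor $d=\mathcal O(\varepsilon)$ in the integrand. Then

$$
|g_+[d]|\leq C\varepsilon,\qquad |g_-[d]|\leq C\varepsilon\tilde M . \tag{25}
$$

The first bound follows from the finiteness of the moments. For the second, take a smooth cutoff equal to one on $[0,\Gamma]$ and supported in $(-\frac12,\Gamma+1)$, with derivatives bounded independently of $\Gamma$. The cut-off part of $g_-[d]$ is a convolution $\mathcal K*g_-$. Integration by parts in $E$ gives $\int(1+|s|)^p|\mathcal K|\,ds\leq C\varepsilon\Gamma^L$ for some $L>0$, so this part is at most $C\varepsilon\Gamma^LM$. The remainder is $O(\varepsilon\Gamma^{-n})$ for every $n$. Choosing $\Gamma=a^{\kappa/L}$ proves (25).

By (6), (8) and (10), $e^{i(\sigma-\sigma_\infty)}b=1+\mathcal O(a^{-2\kappa})$. Hence

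$$
G_+-g_+=O(a^{-2\kappa}),\quad r_+=O(\mu),\quad G_--g_-=O(a^{-2\kappa}\tilde M),\quad r_-=O(\mu\tilde M). \tag{26}
$$

The same bounds hold after applying $x\partial_x$ or $\partial_s$. The denominator in (16) therefore stays away from zero. Since $H=H_c\,\mathrm{Re}\,Z$ by (4), we obtain

$$
H=h\,\frac{1-|\varrho|^2}{|1+\varrho|^2}+o(1). \tag{27}
$$

This settles completeness. The rate $H$ is bounded and $a\to\infty$ at both ends, so $\tau$ covers the whole real line. Along a geodesic with affine parameter $\lambda$ and comoving momentum $P$, we have $(d\tau/d\lambda)^2\leq1+P^2/a^2$, and the speed on the unit hyperbolic space is $P/a^2$. Both are bounded because $a\geq a_b$, so every geodesic is complete.

We now differentiate $Z$ along the history. With $\eta=1+a^{-3\omega}$,

$$
\dot x/x=O(1),\qquad \frac{d(T\mp\theta)}{d\tau}=a^{-3\omega}(1\mp\mathrm{Re}\,Z)=O(\eta),\qquad \dot\zeta=-12iH_cHa^3\zeta. \tag{28}
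$$

By (6), $\eta\mu=O(a^{-2\kappa})$ and $\eta=O(a^{3-2\kappa})$. The terms of $\dot Z$ in which $\zeta$ is not differentiated are thus

$$
O(\eta\mu+\eta\tilde M)=O(a^{3-\kappa}M)+o(1).
$$

By (26), the remaining term is

$$
-\dot\zeta\,\frac{(2G_-+r_-)G_++r_+G_-}{(G_++\zeta G_-)^2}
=24iH_cHa^3\frac{\varrho}{(1+\varrho)^2}+O(a^{3-\kappa}M)+o(1).
$$

Finally $H_c=h+O(a^{-2\kappa})$ and $\dot H_c\to0$. We arrive at

$$
\dot H=-8\Lambda Ha^3\,\mathrm{Im}\frac{\varrho}{(1+\varrho)^2}+O\big(a^{3-\kappa}M(T+\theta)\big)+o(1). \tag{29}
$$

So the contracting amplitude enters the curvature multiplied by the volume. We examine the consequences case by case.

• **$0<\omega<1$: positive pressure.** Since $S\to\infty$, the ratio $\varrho$ winds indefinitely while its modulus tends to $\varrho_*\in(0,1)$. By (27), the lower and upper limits of $H$ are $h(1-\varrho_*)/(1+\varrho_*)$ and $h(1+\varrho_*)/(1-\varrho_*)$. Taking $p=0$ in (29) gives $0<\limsup|\dot H|/a^3<\infty$.

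• **$\omega=0$: dust.** We first derive a lower bound valid for $-1/2<\omega\leq0$. Here $Z\to1$ and $H\to h$, and $T+\theta$ passes through every large value $s$. Starting at that moment, $\zeta$ makes a full turn within a clock interval of length $O(k^{-2})$.

During this interval $a$, $M$ and $g_+$ change by factors $1+o(1)$. By (25), $g_-$ changes by $O(k^{-2}\tilde M)$. Choosing the best phase of $\zeta$ in (29), we find a moment in the interval at which

$$
|\dot H|\geq c\,a^3|g_-(s)|-Ca^{3-\kappa}M(s)-o(1). \tag{30}
$$

For dust take $p=0$, so that $M$ is constant. Since $s=2\theta+O(1)$, equation (7) gives $a\asymp e^{hs/2}$. By (19) there are $s_n\to\infty$ with $\ln|g_-(s_n)|=o(s_n)$, for otherwise that integral would diverge. Along this sequence $|g_-|=a^{-o(1)}$, and (30) gives $|\dot H|\geq a^{3-o(1)}$. On the other hand, (29) gives $|\dot H|\leq Ca^3$.

• **$-1/2<\omega<0$: moderate negative pressure.** Take $p=1/|\omega|$, so that $a^3\asymp s^p$. If $g_-(s)=O(s^{-p})$ as $s\to+\infty$, then $M(s)=O(s^{-p})$, and (29) shows that $\dot H$ is bounded. If $g_-(s)=o(s^{-p})$, then $\dot H\to0$. This applies to every $A\in C_c^\infty(0,\infty)$, whose profiles are Schwartz functions.

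Conversely, suppose that $s^p|g_-(s)|$ is unbounded for $s>0$. Let

$$
v_n(s)=\min\{1+\max(s,0),\,n\}^p ,
$$

and let $s_n$ maximize $v_n|g_-|$. The maxima diverge, so $s_n\to\infty$ and $s_n^p|g_-(s_n)|\to\infty$. The inequality $v_n(s)\leq(1+|s-s'|)^pv_n(s')$ implies $M(s_n)=|g_-(s_n)|$. Hence $\dot H$ is unbounded by (30).

• **$-1<\omega\leq-1/2$: strong negative pressure.** Here the packet keeps spreading, and we assume $A\in C_c^\infty(0,\infty)$. Let $D=\int_0^xdy/(4k^3)$. Then $D\to\infty$, $D=o(\theta)$ and $x/k^3=O(D)$. By (8), $\sigma/D\to-(E-E_0)^2/2$ with all $E$-derivatives, locally uniformly in $E>0$.

For $T>0$ and large $x$, the phase of the contracting wave has derivative of modulus at least $(T+\theta)/2$. That wave and its derivatives are therefore smaller than any inverse power of $T+\theta$, and hence of $a$. We may omit them.

For the expanding wave, stationary phase gives $D|g_+^x(Dt)|^2\to|A(E_0-t)|^2$ pointwise. Both sides have unit integral, so the convergence also holds in $L^1$. With $s=T-\theta$, equation (17) becomes

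$$
q=\int_{-\infty}^{E_0-s/D}|A|^2dE+o(1).
$$

For almost every $q$, the stationary point $E_*=E_0-s/D+o(1)$ therefore converges to a point where $A\neq0$.

Let $\langle d\rangle$ be the integral $G_+$ with an extra factor $d$, divided by $G_+$. If $d$ and its $E$-derivatives are bounded, stationary phase gives $\langle d\rangle=d(E_*)+O(1/D)$. Hence $Z=1+\langle r\rangle=1+O(\mu)$ and $H\to h$.

It follows that $\dot s=O(a^{-3\omega}\mu)=O(D)$ and $\dot\sigma=O(x/k^3)=O(D)$. So the logarithmic derivative $\varphi=\dot b/b+i\dot\sigma-i(E-E_0)\dot s$ of the integrand is $O(D)$, together with its $E$-derivatives. Then

$$
\frac{d\langle r\rangle}{d\tau}=\langle\dot r\rangle+\langle r\varphi\rangle-\langle r\rangle\langle\varphi\rangle=O(\mu),
$$

because the leading terms $r(E_*)\varphi(E_*)$ cancel. Thus $\dot H\to0$, and completeness follows as before.

Collecting the cases, we have our main result.

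**Theorem 2.** *Let $\Lambda>0$ and $\nu\geq0$. For every packet, almost every history has the following properties.*

1. *If $\omega>-1/2$, it is geodesically complete.*
2. *If $0<\omega<1$, then at each end $H$ has no limit and $0<\limsup|R|/a^3<\infty$.*
3. *If $\omega=0$, then $H\to\pm h$ as $\tau\to\pm\infty$, but at each end $\limsup\,\ln|R|/\ln a=3$.*
4. *If $-1/2<\omega<0$, then $H\to\pm h$, and the curvature is bounded if and only if*
$$
|g_-(s)|+|g_+(-s)|=O\big(s^{-1/|\omega|}\big),\qquad s\to+\infty. \tag{31}
$$
5. *If $-1<\omega<0$ and $A\in C_c^\infty(0,\infty)$, it is geodesically complete, with $H\to\pm h$ and $R\to4\Lambda$.*

*In particular, for $-1<\omega<1$, a packet whose histories have bounded curvature on a set of positive measure exists if and only if $\omega<0$.*

For the cosmic string fluid $\omega=-1/3$, condition (31) requires decay like $s^{-3}$. An exponential weight on $E\geq0$, of the kind used in [6], fails this test. Indeed, the condition survives multiplication of $A$ by a smooth compactly supported cutoff around $E=0$, which convolves $g_-$ with a Schwartz function. The jump of $A$ at $E=0$ then leaves a tail of order $1/s$.

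### 5.3 The minimal size and the graviton mass

For the packets of subsection 4.3, define

$$
Q_g(\ell)=\max_T\int_{T-\ell}^{T+\ell}|g|^2ds .
$$

This function is continuous, and it increases strictly from 0 to 1 because $g$ is analytic. Equations (22) and (23) give $\mathcal P=Q_g(\theta)+O(\epsilon)$.

Slepian and Pollak [20] showed that the maximum of $Q_g(\theta)$ over normalized functions with band half-width $\Delta$ is $\lambda_0(\Delta\theta)$. Here $\lambda_0(\xi)$ is the largest eigenvalue of the kernel $\sin[\xi(s-s')]/[\pi(s-s')]$ on $(-1,1)$. It increases strictly with $\xi$ and is at most the trace $2\xi/\pi$. Since (22) is uniform in the packet, we obtain the following.

**Theorem 3.** *For packets supported in $|E-E_0|\leq\Delta\leq E_0/2$,*

$$
\mathcal P(a)=Q_g\big(\theta(a)\big)+O(\epsilon),\qquad
\sup_A\mathcal P(a)=\lambda_0\big(\Delta\,\theta(a)\big)+O(\epsilon). \tag{32}
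$$

The leading terms depend on the graviton mass only through $\theta$, so both decrease as $m$ grows. To see that this effect exceeds the error, fix a normalized function $B$ supported in $[-1,1]$. Let $E_0\to\infty$ with

$$
A(E)=\Delta^{-1/2}B\Big(\frac{E-E_0}\Delta\Big),\qquad \Delta=E_0^{\omega/(1+\omega)},\qquad a=\alpha\,E_0^{1/(3+3\omega)}.
$$

By (5),

$$
\Delta\theta\to\Theta_\Lambda(\alpha)=\int_0^\alpha\frac{\sqrt3\,y^{(1-3\omega)/2}\,dy}{\sqrt{1+\Lambda y^{3+3\omega}}},
$$

and so $\epsilon\to0$. Let $\ell$ solve $Q_{\hat B}(\ell)=q$, where $\hat B$ is the unitary Fourier transform of $B$. For $\omega>0$ we consider labels with $\ell<\Theta_\Lambda(\infty)$. By (23) and (32), the rescaled minimal size converges to the solution $\alpha_b$ of $\Theta_\Lambda(\alpha_b)=\ell$.

This solution increases strictly with $\Lambda=c_\pm m^2$, for every shape $B$ and every ordering. For example,

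$$
\alpha_b^2=\frac{2\ell}{\sqrt3}+\frac{\Lambda\ell^2}{3}\quad\Big(\omega=-\frac13\Big),\qquad
\alpha_b^3=\frac1\Lambda\sinh^2\frac{\sqrt{3\Lambda}\,\ell}{2}\quad(\omega=0). \tag{33}
$$

The trend proposed in [6] is the opposite one. It appears in a different limit, namely $q\to0$ for a fixed packet. Take $\omega=-1/3$ and $j=-1$, so that $\nu=1/2$ and $W=3+fx$ with $f=\Lambda/\sqrt3$. Up to a constant phase,

$$
w_E=\sqrt\pi\,f^{-1/6}\,(\mathrm{Ai}-i\,\mathrm{Bi})\big(-f^{-2/3}(E+3+fx)\big).
$$

The Wronskian gives $u_E'(0)^2=1/(\pi|w_E(0)|^2)$, that is,

$$
u_E'(0)^2=\frac{2\sqrt{E+3}}{\pi^2\,t\,[J_{1/3}^2(t)+Y_{1/3}^2(t)]},\qquad t=\frac{2(E+3)^{3/2}}{\sqrt3\,\Lambda}. \tag{34}
$$

The function $t[J_{1/3}^2(t)+Y_{1/3}^2(t)]$ increases strictly with $t$ [21], so $u_E'(0)$ increases with $\Lambda$. For $A\geq0$ of compact support,

$$
\mathcal P\sim\frac{x^3}{3}\left(\int A\,u_E'(0)\,dE\right)^2,\qquad x\to0 .
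$$

Of two graviton masses, the larger one therefore gives the smaller $a_b(q)$ when $q$ is sufficiently small.

## 6 Conclusions

We have analyzed the Wheeler-DeWitt equation of the open massive FRW universe without truncating it. Almost every Bohmian history of every packet bounces, but its regularity depends on the fluid. With negative pressure, every smooth amplitude compactly supported in $E>0$ gives complete spacetimes of bounded curvature that join two de Sitter phases. With zero or positive pressure no packet does so, because positivity of the energy leaves a contracting tail that the growing volume amplifies. This does not conflict with the regular examples of [9], which have no cosmological term, or with the Gaussian states of [11], which contain negative dust energies.

For sharply defined large energies, the minimal size is reached where the classical clock time from the singularity matches the temporal width of the packet. The graviton mass shortens that time and so enlarges the bounce. At $\omega=-1/3$ we have also shown that it lowers the bounce of the rarest histories.

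These results have definite limits. The curvature statements concern the Bohmian geometry, with the regular condition at $a=0$ and no reflection at infinity. For $\omega\leq-1/2$ we proved only a sufficient condition on the packet, and the endpoints $\omega=\pm1$ were not treated. We have also stayed within the minisuperspace model (1). The nonlinear instability of its classical backgrounds [22] and the degeneracy of the reference metric where $\dot a=0$ [23] lie outside this analysis.
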